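# Denoising Deterministic Time Series in Unknown Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of an orbit of a dynamical system from measurements with additive, independent errors, when neither the system nor the error distribution is known. Lalley and Nobel showed that recovery is possible if the map is expansive with finite separation horizon and the errors are at most $1/5$ of its separation threshold. For identically distributed errors we remove all of these restrictions: one procedure is consistent for every ergodic system and noise law for which any procedure is consistent. If the noise has a bounded density and finite variance, the same procedure attains the mean squared error of an oracle who knows the system and the noise law, whether or not that error is zero. We also find the best constant in the theorem of Lalley and Nobel. It is $1/3$ in dimension one and $1/4$ in higher dimensions, and it rises to $1/2$ for identically distributed errors.

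## 1. Introduction

A chaotic orbit is hard to separate from measurement error, because the orbit can itself look like noise. What distinguishes it is that it obeys a rule. Let $\Lambda\subseteq\mathbb R^d$ be compact, let $F:\Lambda\to\Lambda$, and let $x_i=F^ix$ be the trajectory of a point $x$. In the observational noise model one sees

$$y_i=x_i+\varepsilon_i,\qquad 1\le i\le n,$$

where the $\varepsilon_i$ are independent random vectors with mean zero.

**Blind denoising problem:** Without knowing $F$, $\Lambda$ or the distribution of the noise, construct from $y_1,\dots,y_n$ estimates $\hat x_1,\dots,\hat x_n$ with small average loss

$$\ell_n=\frac1n\sum_{i=1}^n|\hat x_i-x_i|^2 .$$

Extending work of Lalley [13, 14], Lalley and Nobel [15] gave a strongly consistent method for expansive maps with separation threshold $\Delta$ and finite separation horizon, provided that $|\varepsilon_i|\le\Delta/5$. They also proved a negative result for ergodic systems with a homoclinic coupling. For these, no method is consistent if the noise has a sufficiently regular density whose support contains the ball of radius $\frac32\operatorname{diam}\Lambda$ about the origin. These results leave a wide range of noise levels undecided. They do not say what can be achieved when consistency fails. See [16] for a survey of the area.

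Two other lines of work bear on the problem. The first is universal denoising. Weissman et al. [19] for finite alphabets, and Sivaramakrishnan and Weissman [17] for continuous amplitudes, attain the Bayes risk of an unknown stationary signal when the noise law is *known*. When it is unknown, that risk is in general unattainable [11]. Positive results with unknown noise are available for finite-state hidden Markov chains [3], and for i.i.d. signals drawn from suitable identifiable families [5].

The second is deconvolution with unknown noise. Building on [10], Gassiat, Le Corff and Lehéricy [8, 9] showed that the laws of a light-tailed, suitably dependent signal and of the noise are both identifiable. Their proof compares the complex zeros of Laplace transforms and applies Hadamard's theorem, and we borrow that argument. They estimate distributions rather than states. Their estimators also require a closed class of signal laws, given in advance, on which the dependence condition holds. No such class contains all deterministic signals, since these can approximate i.i.d. sequences.

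Two further steps are therefore needed here. One is a selection rule that requires no prior class. The other is a passage from weakly consistent estimates of distributions, with no rate, to accurate conditional means.

## 2. Summary

Section 3 collects definitions. Section 4 describes two procedures. The first has no inputs other than the data, and Theorem 1 compares it with an oracle. The second is designed for the setting of [15] and is analyzed in Theorem 2. Theorem 3, in Section 5, shows that the constants of Theorem 2 cannot be increased. Together they give the following critical values for the ratio of the noise bound to $\Delta$.

| Noise | Sufficient by [15] | Critical, $d=1$ | Critical, $d\ge2$ |
|---|---|---|---|
| independent | $1/5$ | $1/3$ | $1/4$ |
| i.i.d. | $1/5$ | $1/2$ | $1/2$ |

The three theorems are proved in Sections 6, 7 and 8.

## 3. Preliminaries

Throughout, $B\ge1$ is an unknown bound on the norms of the states, and $\Rightarrow$ denotes weak convergence.

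**Definition** ([15]): An invertible map $F$ is *expansive* with *separation threshold* $\Delta$ if for all $x\ne x'$ there is $s\in\mathbb Z$ with $|F^sx-F^sx'|>\Delta$. Let $s(x,x')$ be the least such $|s|$. The map has *finite separation horizon* if

$$H(\alpha)=\sup\{s(x,x'):|x-x'|\ge\alpha\}<\infty\quad\text{for every }\alpha>0 .$$

Continuity is not assumed. Every expansive homeomorphism has finite separation horizon [15, Lemma 1].

### 3.1 Limit Processes

**Definition:** Let $x_1,x_2,\dots$ be a bounded sequence. A stationary process $X=(X_i)_{i\in\mathbb Z}$ is a *limit process* of the sequence if, along some subsequence of $n$ and for every $m$, the empirical law of the windows $(x_{j-m},\dots,x_{j+m})$, $m<j\le n-m$, converges weakly to the law of $(X_{-m},\dots,X_m)$. The sequence is *regular* if, in every limit process, $X_0$ is almost surely a measurable function of $(X_r)_{r\ne0}$.

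By compactness, every subsequence has a further subsequence that produces a limit process.

**Proposition 1.** *If $F$ is continuous, every trajectory is regular. If $F$ is measurable and preserves an ergodic probability measure $\mu$, the trajectory of $\mu$-almost every point is regular. Its only limit process is then the stationary process with $X_0\sim\mu$ and $X_{i+1}=FX_i$.*

**Proof:** In the first case the graph of $F$ is closed, so $X_0=FX_{-1}$ in every limit process. In the second, apply the ergodic theorem to a countable dense family of continuous functions of windows. ∎

### 3.2 The Oracle Risk

Let $X$ be a bounded stationary process. Let $Y_i=X_i+\varepsilon_i$, where the $\varepsilon_i$ are i.i.d. with law $\eta$ and independent of $X$. Define

$$R(X,\eta)=E\,\big|X_0-E[X_0\mid Y_i,\ i\in\mathbb Z]\big|^2 .$$

If the signal is drawn from the law of $X$, then every procedure satisfies

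$$E\,\ell_n\ge R(X,\eta)\quad\text{for all }n. \tag{1}$$

This includes procedures that use the laws of $X$ and of the noise.

## 4. Universal Denoising

Both procedures begin by grouping indices whose neighboring observations look alike, as in [13, 19].

Let $k=\lfloor\sqrt{\log n}\rfloor$. Divide $[-k,k)^d$ into half-open cubes of side $k^{-2}$, and let its complement be one further *outer* cell. These are the *fine* cells $Q$, and there are $N=(2k^3)^d+1$ of them. Define the *coarse* cells $P$ in the same way with side $k^{-1}$.

The *context* of an index $j$, $k<j\le n-k$, is the list of fine cells containing $y_{j+r}$ for $1\le|r|\le k$. Note that $y_j$ itself is omitted. The set $A$ of all indices with a given context is called a *class* if $|A|\ge n^{3/4}$. There are $N^{2k}=n^{o(1)}$ possible contexts, so only $o(n)$ indices belong to no class.

Let $p_A=|A|/\sum_{A'}|A'|$. Let $\nu_A$ be the empirical law of $(y_j)_{j\in A}$, and let $\pi_A$ be the unobserved empirical law of $(x_j)_{j\in A}$.

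### 4.1 Smoothing Algorithm Z

Fix a dense sequence of unit vectors $\omega_1,\omega_2,\dots$ in $\mathbb R^d$ that includes the coordinate vectors. For a measure $\sigma$ with all exponential moments, write

$$\Phi_\sigma(z)=\int e^{z\cdot u}\,\sigma(du),\qquad z\in\mathbb C^d .$$

When $\sigma$ is a probability measure, put

$$Z(\sigma,\omega)=\sum_{s\in\mathbb C:\ \Phi_\sigma(s\omega)=0}|s|^{-3/2},\qquad J(\sigma)=\sum_{l\ge1}2^{-l}Z(\sigma,\omega_l),$$

with zeros counted by multiplicity. Translating $\sigma$ does not change $J(\sigma)$.

A *model* consists of one probability measure $\theta$ on $\mathbb R^d$ and, for each class $A$, a probability measure $\sigma_A$ on $[-k,k]^d$. It *fits* if

$$|\sigma_A*\theta(Q)-\nu_A(Q)|\le n^{-1/8}\quad\text{for all classes }A\text{ and fine cells }Q. \tag{2}$$

Write $\sigma=\sum_Ap_A\sigma_A$, and let $\bar y$ be the mean of the observations. The algorithm has three steps.

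1. Among the models that fit, choose one for which $J(\sigma)$ is within $1/n$ of its infimum.
2. Translate all the $\sigma_A$ by one vector, and $\theta$ by its negative, so that $\sigma$ has mean $\bar y$.
3. If $j\in A$ and $y_j$ lies in the coarse cell $P$, set
$$\hat x_j=E[\,U\mid U+W\in P\,],$$
where $U\sim\sigma_A$ and $W\sim\theta$ are independent.

Set $\hat x_j=\bar y$ whenever these steps leave it undefined. The choice in step 1 is made as a function of the fine cells of the observations. These have finitely many configurations, so the procedure is measurable.

**Theorem 1.** *Let $x_1,x_2,\dots$ be a bounded regular sequence, and let the $\varepsilon_i$ be i.i.d. with any mean-zero law $\eta$. Let $R^*$ be the supremum of $R(X,\eta)$ over the limit processes $X$ of the sequence. With probability one, Algorithm Z satisfies*

$$\limsup_{n\to\infty}\ell_n\le4R^* .$$

*If $\eta$ has a bounded density and finite variance, then with probability one*

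$$\limsup_{n\to\infty}\ell_n\le R^* .$$

No expansiveness, invertibility or mixing is assumed. The noise may be unbounded, and its characteristic function may have zeros.

**Corollary 1.** *Let $F$ be measurable and preserve an ergodic probability measure $\mu$. Let $X$ be the associated stationary process, and let the noise be i.i.d. with mean-zero law $\eta$. The following are equivalent.*

1. *Some procedure, possibly depending on $F$, $\mu$ and $\eta$, has $n^{-1}\sum_i|\hat x_i-x_i|\to0$ in probability when $x\sim\mu$.*
2. *$R(X,\eta)=0$.*
3. *For $\mu$-almost every $x$, Algorithm Z has $\ell_n\to0$ with probability one.*

*Whether or not these hold, if $\eta$ has a bounded density and finite variance, then for $\mu$-almost every $x$ Algorithm Z has $\limsup\ell_n=R(X,\eta)$ with probability one.*

**Proof:** Projecting estimates onto the ball of radius $B$ does not increase their errors and makes them bounded. So the first statement implies the second, by (1) and bounded convergence. The second implies the third by Theorem 1 and Proposition 1. The third implies the first by the Cauchy–Schwarz inequality.

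In the last claim, Theorem 1 gives the upper bound. For the projected estimates, (1) and the reverse Fatou lemma give $E\limsup\ell_n\ge R(X,\eta)$, which forces equality. ∎

**Example 1:** For Axiom A systems in Gaussian noise, [13, 15] show that consistent denoising is impossible. Algorithm Z nevertheless attains the smallest error that is possible with full knowledge of the system.

**Example 2:** If $\mu$ has zero entropy, then $X$ is disjoint from every i.i.d. process, and Furstenberg's filtering theorem [6] (see also [7]) gives $R(X,\eta)=0$. Algorithm Z is therefore consistent for every such system under every mean-zero i.i.d. noise.

For bounded noise, the oracle risk is controlled by Bowen's tail entropy [1]. Let $F$ be continuous, and measure the distance between sequences of length $n$ by $\max_i|u_i-v_i|$. Let $r_n(\delta,\alpha)$ be the least number such that the orbit segments within $\delta$ of any given orbit segment can be covered by that many balls of radius $\alpha$. Put

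$$h^*(\delta)=\lim_{\alpha\to0}\limsup_{n\to\infty}\frac1n\log r_n(\delta,\alpha).$$

**Corollary 2.** *Let $F$ be continuous, and let the noise be i.i.d. with mean zero and $|\varepsilon_i|\le L$. For every $x\in\Lambda$, Algorithm Z satisfies $\limsup\ell_n\le32L^2h^*(2L)$ with probability one.*

For an expansive homeomorphism, two segments that stay within $\Delta$ are within $\alpha$ except at their first and last $H(\alpha)$ terms. Hence $h^*(\Delta)=0$, and Algorithm Z is consistent for $L\le\Delta/2$ without being told $\Delta$. For small $L$ it is also consistent for all entropy-expansive maps. These include non-hyperbolic toral automorphisms and time-one maps of Anosov flows [1], which are not expansive.

### 4.2 Preliminary Analysis

Within each class, $\nu_A$ is close to $\pi_A*\eta$, so the true model fits. Many false models fit as well, such as those that count part of the noise as signal. The functional $J$ excludes them for the following reason.

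A zero of the Laplace transform of the signal can be transferred to the noise only if it is shared by the conditional laws of the signal in all contexts. For a deterministic signal no zero is shared in this way. In the limit, then, every model that fits has all the zeros of the true signal, and the true model has the fewest.

Minimizing a lower semicontinuous functional over a confidence set is an idea of Donoho [4]. The exponent $3/2$ is used because it lies between $1$ and $2$. This makes $J$ continuous on laws with a common bounded support, and it prevents a Gaussian component, which has no zeros, from appearing in the limit.

### 4.3 Denoising with Non-identically Distributed Noise

We now take exactly the setting of [15, Theorem 1]. The map may be discontinuous, the initial point is arbitrary, and the law of $\varepsilon_i$ may vary with $i$. The procedure is given $\Delta$ and a noise bound $L<\Delta/2$.

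Let $\mathcal M$ be the set of laws of pairs $(U,V)$ in $\mathbb R^d\times\mathbb R^d$ such that

- $U$ takes finitely many values, any two at least $\Delta$ apart;
- $|V-U|\le L$ and $E[V\mid U]=U$.

Let $\mathcal M_0\subseteq\mathcal M$ consist of the laws under which $V-U$ is independent of $U$.

*Smoothing Algorithm M* treats each class separately. Let $\rho=\lceil L+\max_j|y_j|\rceil$. Among the laws in $\mathcal M$ with $|U|\le\rho$, choose one whose $V$-marginal minimizes the bounded Lipschitz distance to $\nu_A$, to within $1/n$. The choice is made from a countable dense subset, so that it is measurable. For $j\in A$, let $\hat x_j$ be the value of $U$ nearest to $y_j$. If $j$ is in no class, let $\hat x_j=y_j$. *Algorithm $M_0$* is the same, with $\mathcal M_0$ in place of $\mathcal M$.

**Theorem 2.** *Let $F$ be expansive with separation threshold $\Delta$ and finite separation horizon. Let the $\varepsilon_i$ be independent with mean zero and $|\varepsilon_i|\le L$. For every $x\in\Lambda$ we have $\ell_n\to0$ with probability one in each of these cases:*

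*(a) $L<\Delta/4$ and Algorithm M is used;*

*(b) $d=1$, $L<\Delta/3$ and Algorithm M is used;*

*(c) the $\varepsilon_i$ are identically distributed, $L<\Delta/2$ and Algorithm $M_0$ is used.*

The constant in (a) is suggested by the bias calculation in [15]. The next section shows that for $d\ge2$ no method can improve on it.

## 5. Negative Results

For a known expansive homeomorphism, any noise bounded by $\Delta/2$ can be removed by choosing an orbit that stays within $\Delta/2$ of the data. When the map is unknown and the noise law varies in time, a new obstruction appears earlier: two different systems can explain the same data.

**Theorem 3.** *In each of the following cases, no procedure has $\ell_n\to0$ in probability for all maps, initial points and noise sequences satisfying the general hypotheses of Theorem 2, even if it is given $\Delta$ and $L$.*

*(a) $d\ge2$ and $L>\Delta/4$. This remains true if $F$ is known to be one of two specified homeomorphisms, each conjugate to a full shift.*

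*(b) $d=1$ and $L>\Delta/3$.*

*(c) $d\ge1$, $L>\Delta/2$ and the noise is i.i.d. This remains true for one known homeomorphism and one known noise law.*

Part (c) is the homoclinic argument of [13, 15], carried out at the critical scale. Parts (a) and (b) rest on non-identifiability instead. The maps in (b) may be discontinuous, as the hypotheses of [15] permit.

**Remark:** Theorems 2 and 3 do not decide what happens exactly at the critical ratios. We do not know whether the factor $4$ in Theorem 1 can be removed for all noise laws. We claim no rate of convergence and no bound on running time.

## 6. Proof of Theorem 1

### 6.1 Averages over Classes

The first lemma requires only independence of the noise. Its proof uses the splitting device of [19].

**Lemma 1.** *For each $n$, let $\mathcal F_n$ be a nonrandom family of at most $n$ Borel functions $f$ with $|f(x_j,y_j)|\le1$ for all $j$. With probability one, for all large $n$, all classes $A$ and all $f\in\mathcal F_n$,*

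$$\Big|\frac1{|A|}\sum_{j\in A}\big(f(x_j,y_j)-Ef(x_j,y_j)\big)\Big|\le n^{-1/8}.$$

**Proof:** Fix $f$ and a context $c$, and consider

$$\sum_jI\{j\text{ has context }c\}\,\big(f(x_j,y_j)-Ef(x_j,y_j)\big).$$

Split the sum according to the residue of $j$ modulo $k+1$. For one residue, condition on the noise at all indices with other residues. The indicators are then fixed. The terms are independent and centered, and each ranges over an interval of length at most $2$.

By Hoeffding's inequality [12], the whole sum exceeds $n^{5/8}$ in absolute value with probability at most

$$2(k+1)\exp\{-n^{1/4}/(2(k+1)^2)\}.$$

This bound remains summable after multiplication by $nN^{2k}$. Apply the Borel–Cantelli lemma and divide by $|A|\ge n^{3/4}$. ∎

**Lemma 2.** *Suppose the noise is i.i.d. With probability one, along every subsequence that produces a limit process $X$, the empirical laws of windows of $(x_j,y_j)$ converge weakly to the corresponding laws for $(X,Y)$.*

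**Proof:** Let $G$ be a continuous, compactly supported function of a window of length $2m+1$, and let $G_j$ be its value on the window centered at $j$. The variables $G_j-EG_j$ are bounded and $2m$-dependent, so their averages tend to zero almost surely. Moreover $EG_j$ is a fixed continuous function of $(x_{j-m},\dots,x_{j+m})$. Its averages therefore tend to $EG(X,Y)$ along any such subsequence. A countable dense family of functions $G$ suffices. ∎

### 6.2 Counting Zeros

We use Hadamard's theorem in the following form. An entire function of order less than $2$ with $\Phi(0)=1$ and zeros $s_j$ satisfies

$$\Phi(s)=e^{\Phi'(0)s}\prod_j(1-s/s_j)e^{s/s_j}. \tag{3}$$

**Lemma 3.** *(a) $J$ is bounded and weakly continuous on the probability measures supported in the ball of radius $B$.*

*(b) Let $\sigma_n$ be compactly supported probability measures with bounded means and $\sup_nJ(\sigma_n)<\infty$. Then $\sup_n\int e^{c|u|}d\sigma_n<\infty$ for every $c$. If $\sigma_n\Rightarrow\sigma$, then each function $s\mapsto\Phi_\sigma(s\omega_l)$ has order at most $3/2$, and $J(\sigma)\le\liminf J(\sigma_n)$.*

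**Proof:** (a) Here $|\Phi_\sigma(s\omega)|\le e^{B|s|}$. By Jensen's formula there are at most $3Br$ zeros in $|s|\le r$. Thus there are none in $|s|<1/(3B)$, and those in $|s|>r$ contribute at most $9Br^{-1/2}$ to $Z$. In particular $Z$ is bounded uniformly in $\sigma$ and $\omega$. Weak convergence implies locally uniform convergence of the transforms, and Hurwitz's theorem then gives convergence of the zeros. Continuity follows from the uniform tail bound.

(b) For $w\in\mathbb C$ we have $|(1-w)e^w|\le\min(e^{|w|^2/2},e^{2|w|})\le e^{2|w|^{3/2}}$. If $C$ bounds the means, (3) gives

$$|\Phi_{\sigma_n}(s\omega_l)|\le\exp\{C|s|+2^{l+1}J(\sigma_n)|s|^{3/2}\}.$$

Applied to the coordinate vectors, this bounds the exponential moments. The transforms therefore converge locally uniformly, and their limits obey a bound of the same form. Hurwitz's theorem and Fatou's lemma give the last claim. ∎

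### 6.3 Convergence of the Fitted Model

Fix an outcome in the event of probability one on which

- the conclusion of Lemma 2 holds;
- $n^{-1}\sum_{i\le n}\varepsilon_i\to0$;
- the conclusion of Lemma 1 holds for the functions $I\{y\in Q\}$ and the coordinates of $B^{-1}x\,I\{y\in Q\}$.

The rest of the argument is deterministic. Choose a subsequence along which $\ell_n$ tends to its upper limit and which produces a limit process $X$. All limits below are taken along it. Write $\pi$ for the law of $X_0$ and $R=R(X,\eta)$.

Let $\pi_n=\sum_Ap_A\pi_A$, so that $\pi_n\Rightarrow\pi$. Let $\theta_n$, $\sigma_A$ and $\sigma_n=\sum_Ap_A\sigma_A$ denote the fitted model after step 2. For large $n$ the true model $(\eta,(\pi_A))$ fits. Hence

$$J(\sigma_n)\le J(\pi_n)+1/n \tag{4}$$

and

$$\max_{A,Q}|\sigma_A*\theta_n(Q)-\pi_A*\eta(Q)|\le2n^{-1/8}. \tag{5}$$

Now $Nn^{-1/8}\to0$, the bounded cells shrink, and $\pi_A*\eta$ gives the outer cell mass at most $\eta\{|w|\ge k-B\}$. So in the bounded Lipschitz metric,

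$$\max_A d_{BL}(\sigma_A*\theta_n,\ \pi_A*\eta)\to0. \tag{6}$$

**Proposition 2.** *The integrals $\int e^{|u|}d\sigma_n$ are bounded, $\sigma_n\Rightarrow\pi$, and $\theta_n\Rightarrow\eta$.*

**Proof:** The mean $\bar y$ of $\sigma_n$ tends to $EX_0$. The first claim then follows from (4) and Lemma 3. In particular $(\sigma_n)$ is tight. By (6), $\sigma_n*\theta_n\Rightarrow\pi*\eta$, so $(\theta_n)$ is tight as well. Let $(\sigma,\theta)$ be any subsequential limit. Then $\sigma$ and $\pi$ have the same mean, and

$$\sigma*\theta=\pi*\eta,\qquad J(\sigma)\le J(\pi). \tag{7}$$

We next obtain a version of the first identity that is weighted by the context. Fix $m$ and vectors $t_r\in\mathbb R^d$, $1\le|r|\le m$, and put $h(w)=\exp(i\sum_rt_r\cdot w_r)$. Let $w_A$ list the centers of the cells in positions $1\le|r|\le m$ of the context of $A$. The outer cell is assigned center $0$. Define the complex measures

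$$\sigma_n^h=\sum_Ap_Ah(w_A)\sigma_A,\qquad\pi_n^h=\sum_Ap_Ah(w_A)\pi_A .$$

For all but $o(n)$ of the classified indices $j$, the vector $w_A$ of the class of $j$ is within $O(k^{-2})$ of $(y_{j+r})_{1\le|r|\le m}$. Lemma 2 therefore gives

$$\pi_n^h\Rightarrow\pi^h:=E[h(Y);\,X_0\in\cdot\,].$$

Since $|\sigma_n^h|\le\sigma_n$, a further subsequence of $\sigma_n^h$ converges to a measure $\sigma^h$ with $|\sigma^h|\le\sigma$. By (6), $\sigma^h*\theta=\pi^h*\eta$.

Take Fourier transforms here and in (7), and cross-multiply. The characteristic functions of $\theta$ and $\eta$ are nonzero near the origin and can be cancelled there. Analytic continuation gives

$$\Phi_{\sigma^h}(s\omega)\,\Phi_\pi(s\omega)=\Phi_\sigma(s\omega)\,\Phi_{\pi^h}(s\omega),\qquad s\in\mathbb C,\ |\omega|=1. \tag{8}$$

We claim that for each $z\in\mathbb C^d$ some $h$ has $\Phi_{\pi^h}(z)\ne0$. Writing $\hat\eta$ for the characteristic function of $\eta$, we have

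$$\Phi_{\pi^h}(z)=E[e^{z\cdot X_0}h(X)]\prod_r\hat\eta(t_r).$$

If this always vanished, the expectation would vanish for small $(t_r)$, and so for all $(t_r)$ by analyticity. Then $E[e^{z\cdot X_0}\mid X_r,\ 1\le|r|\le m]=0$ for every $m$. By martingale convergence and regularity, $e^{z\cdot X_0}=0$ almost surely, which is impossible.

It now follows from (8) that every zero of $\Phi_\pi(s\omega_l)$ is a zero of $\Phi_\sigma(s\omega_l)$, of at least the same multiplicity. Since $J(\sigma)\le J(\pi)<\infty$, the zeros coincide for every $l$. The means also coincide, so (3) shows that the two functions are equal. As the $\omega_l$ are dense, $\sigma=\pi$.

Finally, the characteristic function of $\pi$ is real analytic, hence nonzero on a dense set. Thus (7) gives $\theta=\eta$. ∎

### 6.4 Stability of Conditional Means

Weak convergence does not by itself control conditional means, which may oscillate on small scales. The next lemma shows that, for a sum of independent variables, such oscillation would be visible in the density of the sum.

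**Lemma 4.** *Let $U_n$ and $W_n$ be independent, with $(U_n,W_n)\Rightarrow(U,W)$, $\sup_nE|U_n|^2<\infty$, $|U|\le B$ and $E|W|^2<\infty$. Suppose that $V_n=U_n+W_n$ and $V=U+W$ have densities $q_n$ and $q$. Suppose there is a constant $C$ such that, on every ball, $q_n\le C$ for large $n$ and $q_n\to q$ in $L^1$. Let $\psi_n$ and $\psi$ be the densities of the vector measures $E[U_n;V_n\in\cdot\,]$ and $E[U;V\in\cdot\,]$. Then $\psi_n\to\psi$ in $L^1(\mathbb R^d)$.*

**Proof:** Fix one coordinate and indicate it by a superscript $\circ$. Take $M>B+1$ with $\mathbb P(|W|=M)=0$, and put $\delta=\mathbb P(|W|>M)$. The event $E_n=\{|U_n|\le B+1,\ |W_n|\le M\}$ satisfies $\mathbb P(E_n^c)\to\delta$.

Let $a_n,b_n,c_n,g_n$ be the densities of the measures $E[\,T\,I_{E_n};V_n\in\cdot\,]$ for

$$T=1,\qquad T=V_n^\circ,\qquad T=U_n^\circ,\qquad T=U_n^\circ W_n^\circ ,$$

respectively. By independence, each of the Fourier transforms $\hat a_n$, $\hat c_n$, $\hat b_n-\hat c_n$ and $\hat g_n$ is a product of a factor involving $U_n$ and a factor involving $W_n$. Comparing the factors gives

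$$\hat c_n(\hat b_n-\hat c_n)=\hat a_n\hat g_n .$$

It follows that

$$|\hat c_n|^2\le|\hat b_n|^2+2|\hat a_n||\hat g_n|. \tag{9}$$

For a bounded sequence in $L^2$, define

$$\operatorname{osc}(f_n)=\lim_{r\to\infty}\limsup_n\|\hat f_nI\{|t|>r\}\|_2 ,$$

with the norm scaled so that the Fourier transform is an isometry. This is a seminorm. It is at most $\limsup\|f_n\|_2$, and it vanishes on sequences that converge in $L^2$.

The four densities vanish outside the ball $D$ of radius $2M$. For large $n$,

$$0\le a_n\le q_nI_D\le C,\qquad b_n(v)=v^\circ a_n(v),\qquad|g_n|\le(B+1)Ma_n .$$

Hence $\|a_n\|_2^2\le C$ and $\|q_nI_D-a_n\|_2^2\le C\,\mathbb P(E_n^c)$. Since $q_nI_D$ converges in $L^2$,

$$\operatorname{osc}(a_n)\le\sqrt{C\delta},\qquad\operatorname{osc}(b_n)\le2M\sqrt{C\delta}.$$

Integrating (9) over $|t|>r$ and using the Cauchy–Schwarz inequality gives

$$\operatorname{osc}(c_n)^2\le4CM^2\delta+2C(B+1)M\sqrt\delta .$$

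The right side tends to zero as $M\to\infty$, because $E|W|^2<\infty$.

Let $c$ be the analogue of $c_n$ for $(U,W)$. The transforms $\hat c_n$ converge boundedly and pointwise to $\hat c$, so $\limsup\|c_n-c\|_2\le\operatorname{osc}(c_n)$. Also

$$\|\psi_n^\circ-c_n\|_1^2\le E|U_n|^2\,\mathbb P(E_n^c),$$

and likewise for $\psi^\circ-c$. Letting $M\to\infty$ shows that $\psi_n^\circ\to\psi^\circ$ in $L^1$ on each fixed ball. The integrals outside a large ball are uniformly small, by the Cauchy–Schwarz inequality and tightness of $(V_n)$. ∎

For a class $A$ and a coarse cell $P$, define

$$D_A(P)=E_{\sigma_A,\theta_n}[U;\,U+W\in P]-E_{\pi_A,\eta}[U;\,U+W\in P],$$

where the subscripts give the laws of the independent variables $U$ and $W$. Let $v_P$ be the center of $P$.

**Lemma 5.** *(a) If the functions $g_{n,A}:\mathbb R^d\to\mathbb R^d$ are uniformly bounded and uniformly Lipschitz, then*

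$$\sum_Ap_A\sum_Pg_{n,A}(v_P)\cdot D_A(P)\to0 .$$

*(b) If $\eta$ has a bounded density $f$ and finite variance, then $\sum_Ap_A\sum_P|D_A(P)|\to0$.*

**Proof:** We have $\sum_P|D_A(P)|\le B+\int|u|\,d\sigma_A$. By Proposition 2, the classes with $\int e^{|u|}d\sigma_A>K$ have total weight $O(1/K)$. By the Cauchy–Schwarz inequality they contribute $O(K^{-1/2})$ to either sum. It therefore suffices to show that the inner sums tend to zero along any sequence of classes $A=A_n$ with $\int e^{|u|}d\sigma_A\le K$. We may pass to further subsequences in doing so.

Assume then that $\sigma_A\Rightarrow\sigma_*$ and $\pi_A\Rightarrow\pi_*$. By (6) and Proposition 2, $\sigma_**\eta=\pi_**\eta$. The characteristic functions of $\sigma_*$ and $\pi_*$ thus agree near zero. Both are real analytic, so $\sigma_*=\pi_*$. Under either pair of laws in the definition of $D_A$, it follows that $(U,W)\Rightarrow(U_*,W_*)\sim\pi_*\otimes\eta$, with $E|U|^2$ bounded.

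(a) We may assume that $g_{n,A}$ converges locally uniformly to some $g$. The step functions with values $g_{n,A}(v_P)$ then do the same. Both terms of the inner sum tend to $E[U_*\cdot g(U_*+W_*)]$.

(b) Work under either pair of laws. Let $\xi$ be an independent uniform point of the cube $C_n$ of side $\tau=k^{-3/2}$ centered at zero. The density of $U+W+\xi$ is

$$q_n(v)=\tau^{-d}\,\mathbb P(U+W\in v+C_n).$$

Compare it with $\tilde q_n(v)=\tau^{-d}(\pi_A*\eta)(v+C_n)$. For $v$ in a fixed ball, $v+C_n$ lies between two unions of fine cells whose volumes differ by $O(\tau^{d-1}k^{-2})$. By (5), uniformly on that ball,

$$|q_n-\tilde q_n|\le O(\|f\|_\infty k^{-1/2})+2Nn^{-1/8}\tau^{-d}\to0 .$$

Moreover $\tilde q_n\le\|f\|_\infty$, and $\tilde q_n\to\pi_**f$ in $L^1$. The last statement is clear for continuous, compactly supported $f$, and follows in general by approximation in $L^1$. Lemma 4 thus applies to $(U,W+\xi)$ and yields

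$$\sum_P\big|E[U;\,U+W+\xi\in P]-E[U_*;\,U_*+W_*\in P]\big|\to0. \tag{10}$$

The points $U+W$ and $U+W+\xi$ lie in different coarse cells only if the second is within $\tau$ of a hyperplane of the coarse grid. In a fixed ball, such points have volume $O(k\tau)\to0$. The densities $q_n$ are locally bounded and tight, so this event has probability tending to zero. Since $E|U|^2$ is bounded, $\xi$ can be deleted from (10). Subtracting the resulting statements for the two pairs of laws proves (b). ∎

### 6.5 Comparison of Losses

**Proof of Theorem 1:** A *rule* is an array $b=(b_{A,P})$ of vectors. It estimates $x_j$ by $b_{A,P}$ when $j\in A$ and $y_j\in P$. Let $S(b)$ be its average squared error over the classified indices. Its risk under the fitted model is

$$\hat S(b)=\sum_Ap_A\sum_PE_{\sigma_A,\theta_n}\big[|b_{A,P}-U|^2;\,U+W\in P\big].$$

Define the empirical and fitted seminorms by

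$$\|b\|_e^2=\sum_{A,P}p_A\,\nu_A(P)\,|b_{A,P}|^2,\qquad\|b\|_f^2=\sum_{A,P}p_A\,(\sigma_A*\theta_n)(P)\,|b_{A,P}|^2 .$$

All the rules below have entries of size $O(k)$. For such rules, (2) gives $\|b\|_e^2-\|b\|_f^2=O(k^2Nn^{-1/8})\to0$.

Expand the squares in $S$ and $\hat S$. The second moments of $\sigma_n$ and $\pi_n$ have the same limit, by Proposition 2. By Lemma 1, the average $|A|^{-1}\sum_{j\in A}x_jI\{y_j\in P\}$ may be replaced by $E_{\pi_A,\eta}[U;U+W\in P]$ at a total cost of $O(kNn^{-1/8})$. Hence

$$S(b)=\hat S(b)+2\sum_Ap_A\sum_Pb_{A,P}\cdot D_A(P)+o(1). \tag{11}$$

Let $\hat b$ be the rule of Algorithm Z. Its entries are bounded by $|\bar y|+2k\sqrt d$, and $\ell_n\le S(\hat b)+o(1)$. Since it is a conditional mean under the fitted model,

$$\hat S(b)=\hat S(\hat b)+\|b-\hat b\|_f^2\quad\text{for every rule }b. \tag{12}$$

Fix $\delta>0$. By martingale convergence and density in $L^2$, there is a bounded Lipschitz function $g$ of a finite window $(Y_{-m},\dots,Y_m)$ with

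$$R_g:=E|g-X_0|^2\le R+\delta .$$

Let $b^g_{A,P}$ be the value of $g$ on the window with central entry $v_P$ and other entries $w_A$. For all but $o(n)$ indices, this is within $O(1/k)$ of the value of $g$ on the observed window. Lemma 2 gives $S(b^g)\to R_g$. Then (11) and Lemma 5(a) give $\hat S(b^g)\to R_g$.

By (12), $\|\hat b-b^g\|_e^2\le R_g+o(1)$. Therefore

$$S(\hat b)^{1/2}\le S(b^g)^{1/2}+\|\hat b-b^g\|_e\le2\sqrt{R+\delta}+o(1).$$

As $\delta$ is arbitrary and $R\le R^*$, the first assertion follows.

For the second, let $b'$ be obtained by projecting the entries of $\hat b$ onto the ball of radius $B$. Jensen's inequality and Proposition 2 give

$$\|\hat b-b'\|_f^2\le\int(|u|-B)_+^2\,d\sigma_n\to0 .$$

Hence $S(\hat b)^{1/2}\le S(b')^{1/2}+o(1)$. The entries of $b'$ are bounded, so (11), Lemma 5(b) and (12) yield

$$S(b')=\hat S(b')+o(1)=\hat S(\hat b)+o(1)\le\hat S(b^g)+o(1)\le R+\delta+o(1).$$

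Letting $\delta\to0$ completes the proof. ∎

**Proof of Corollary 2:** We may assume that $L>0$. Consider the following procedure, which uses $F$. Among the orbit segments within $L$ of the data at every time, let $\hat{\mathbf x}$ minimize the Euclidean distance to the data in $\mathbb R^{nd}$. The constraint set is compact and contains the true segment $\mathbf x$. Thus $\hat{\mathbf x}$ is within $2L$ of $\mathbf x$ at every time, and $D=\|\hat{\mathbf x}-\mathbf x\|$ satisfies $D^2\le2\langle\varepsilon,\hat{\mathbf x}-\mathbf x\rangle$.

Cover the segments within $2L$ of $\mathbf x$ by $r=r_n(2L,\alpha)$ balls of radius $\alpha$. Let $\Xi$ be the maximum of zero and the numbers $\langle\varepsilon,\mathbf v-\mathbf x\rangle/\|\mathbf v-\mathbf x\|$, where $\mathbf v\neq\mathbf x$ runs over the centers. Hoeffding's inequality gives $\mathbb P(\Xi>t)\le re^{-t^2/(2L^2)}$, so $E\,\Xi^2\le2L^2(1+\log r)$. Replacing $\hat{\mathbf x}$ by a center within $\alpha$ of it gives

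$$D^2\le2\Xi(D+\alpha\sqrt n)+2nL\alpha,$$

and therefore

$$D^2\le4\Xi^2+4\Xi\alpha\sqrt n+4nL\alpha .$$

Take expectations, divide by $n$, and let $n\to\infty$ and then $\alpha\to0$. The bounds are uniform in $\mathbf x$, so (1) gives $R(X,\eta)\le8L^2h^*(2L)$ for every limit process. Now apply Theorem 1. ∎

## 7. Proof of Theorem 2

Let $\mathcal N=\mathcal M$ in cases (a) and (b), and $\mathcal N=\mathcal M_0$ in case (c).

**Lemma 6.** *A law in $\mathcal N$ is determined by its $V$-marginal.*

**Proof:** Since $2L<\Delta$, the variable $U$ equals the one of its possible values that is nearest to $V$. Two laws with the same $V$-marginal can therefore be realized as $(U,V)$ and $(U',V)$, with $U$ and $U'$ functions of $V$.

*Case (a).* Two values of $U'$ that occur together with the same value of $U$ are within $4L<\Delta$ of each other, and so are equal. Thus $U'$ is a function of $U$, and conversely. It follows that $U=E[V\mid U]=E[V\mid U']=U'$.

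*Case (b).* Let $a$ and $b$ be the largest values of $U$ and $U'$. The events $\{U=a\}=\{V\ge a-L\}$ and $\{U'=b\}=\{V\ge b-L\}$ are nested. Say that the first is contained in the second. Then $a=E[V\mid U=a]$ is within $L$ of $b$.

If the difference of the two events had positive probability, some other value $a'$ of $U$ would be within $2L$ of $b$. This would give $|a-a'|\le3L<\Delta$, a contradiction. So the events agree, and $a=b$. Condition on their complement and use induction on the number of values.

*Case (c).* Let $\lambda,\lambda'$ be the laws of $U,U'$, and let $\eta,\eta'$ be those of $V-U,V-U'$. Then $\lambda*\eta=\lambda'*\eta'$. Choose a linear functional, called height, that is injective on the finite set consisting of all differences of atoms of $\lambda$ and all differences of atoms of $\lambda'$.

For a nonzero, compactly supported signed measure $\zeta$, let $\operatorname{top}\zeta$ be the set of highest points of its support. Suppose that $\kappa$ is finitely supported and has a unique highest atom $z$. Near its maximal height, $\kappa*\zeta$ agrees with a nonzero multiple of $\delta_z*\zeta$. Hence

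$$\kappa*\zeta\ne0,\qquad\operatorname{top}(\kappa*\zeta)=z+\operatorname{top}\zeta. \tag{13}$$

Let $a,b$ be the highest atoms of $\lambda,\lambda'$, and put

$$\kappa=\frac{\delta_{-a}*\lambda}{\lambda\{a\}},\qquad\zeta=\lambda\{a\}\,\delta_a*\eta .$$

Define $\kappa',\zeta'$ in the same way from $b,\lambda',\eta'$. Then $\kappa*\zeta=\kappa'*\zeta'$, and (13) gives $\operatorname{top}\zeta=\operatorname{top}\zeta'$. Let $v$ be a point of this set.

Suppose that $\kappa\ne\kappa'$, and let $z$ be the highest atom of $\kappa'-\kappa$. The unit masses at the origin cancel, so $|z|\ge\Delta$. Applying (13) to both sides of

$$\kappa*(\zeta-\zeta')=(\kappa'-\kappa)*\zeta'$$

shows that $v+z$ lies in the support of $\zeta-\zeta'$. It therefore lies in the support of $\zeta$ or of $\zeta'$. Each of these contains $v$ and has diameter at most $2L<\Delta$, a contradiction.

So $\kappa=\kappa'$, and $\lambda'$ is a translate of $\lambda$. Both have mean $EV$, so they are equal, and $U=U'$. ∎

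**Proof of Theorem 2:** The observations are bounded. For large $n$ none of them lies in the outer cell, and $\rho$ is constant and at least $\sup_j|x_j|$.

For a law with $|U|\le\rho$, membership in $\mathcal M$ is equivalent to three conditions:

- $|V-U|\le L$;
- $E[g(U)(V-U)]=0$ for every monomial $g$;
- two independent copies of $U$ have zero probability of being at a distance in $(0,\Delta)$.

These conditions are weakly closed, as is independence of $U$ and $V-U$. The laws in $\mathcal N$ with $|U|\le\rho$ thus form a compact set $\mathcal N_\rho$.

List the functions $g(x)g'(y-x)$, where $g$ and $g'$ are monomials, scaled to be bounded by one on the range of the data. Fix an outcome for which Lemma 1 holds with $\mathcal F_n$ equal to the first $n$ of them. The errors of the algorithm are bounded, and only $o(n)$ indices are unclassified. So it suffices to show that the average loss on $A_n$ tends to zero for any sequence of classes $A_n$. Passing to a subsequence, assume that the empirical law of $(x_j,y_j)_{j\in A_n}$ converges to a law $\Gamma$.

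If $i,j\in A_n$ and $n$ is large, then

$$|x_{i+r}-x_{j+r}|\le2L+\sqrt d\,k^{-2}\le\Delta,\qquad1\le|r|\le k .$$

Once $k\ge H(\alpha)$, this rules out $\alpha\le|x_i-x_j|\le\Delta$. As $\alpha$ is arbitrary, $\Gamma$ satisfies the third condition above. The first is immediate. Lemma 1 gives the second and, in case (c), the independence of $U$ and $V-U$. Hence $\Gamma\in\mathcal N_\rho$.

The measures $\nu_{A_n}$ converge to the $V$-marginal of $\Gamma$. By the minimum distance property, so do the $V$-marginals of the fitted laws. Compactness and Lemma 6 show that the fitted laws converge to $\Gamma$.

Take $\delta>0$ with $L+2\delta<\Delta/2$. For large $n$, each value of $U$ under $\Gamma$ has a fitted value within $\delta$ of it. For all but a vanishing fraction of $j\in A_n$, the state $x_j$ is within $\delta$ of a value of $U$ under $\Gamma$. The corresponding fitted value is within $L+2\delta<\Delta/2$ of $y_j$, so it is the nearest one. For these indices $|\hat x_j-x_j|\le2\delta$. Let $\delta\to0$. ∎

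## 8. Proof of Theorem 3

By scaling, it suffices in each case to give examples in which the ratio of the noise bound to the separation threshold approaches the stated constant. Let $T$ be the left shift, and fix a bijection $\iota:\mathbb Z\to\{1,2,\dots\}$.

**Part (a).** The construction is a one-dimensional form of the restricted Boltzmann machine [18], in which each of two layers is conditionally independent given the other.

In a plane in $\mathbb R^d$, take a regular polygon with $2p\ge4$ sides of length $2$. Color its edges alternately red and blue, and number the edges of each color $0,\dots,p-1$. Each vertex $y$ lies on one red edge $a(y)$ and one blue edge $b(y)$. Midpoints of distinct edges of the same color are at least $4\cos^2(\pi/2p)$ apart. Midpoints of adjacent edges are at least $\sqrt2$ apart.

Let $w_r=(2p)^{-\iota(r)}$ and $\delta>0$. For $\mathbf a,\mathbf b\in\{0,\dots,p-1\}^{\mathbb Z}$, put

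$$h(\mathbf a)=\delta\sum_rw_ra_r,\qquad h'(\mathbf b)=\delta\sum_rw_{-r}b_r .$$

These functions are continuous and injective. Let $K(\mathbf a)$ be the law on the two ends of the red edge $a_0$ with weights proportional to $e^{h(\mathbf a)b(y)}$. Let $K'(\mathbf b)$ be the law on the two ends of the blue edge $b_0$ with weights proportional to $e^{h'(\mathbf b)a(y)}$. Denote their means by $\Psi(\mathbf a)$ and $\Psi'(\mathbf b)$.

The two ends of a red edge lie on different blue edges. So $\Psi(\mathbf a)$ determines first $a_0$ and then $h(\mathbf a)$. Thus $\Psi$ is a continuous injection, and likewise so is $\Psi'$. The maps

$$F=\Psi T\Psi^{-1},\qquad F'=\Psi'T\Psi'^{-1}$$

are homeomorphisms of compact sets. As $\delta\to0$, the means tend uniformly to the midpoints of their edges. Both maps are therefore expansive with threshold $4\cos^2(\pi/2p)-o(1)$. The deviations of $K$ and $K'$ from their means are at most $1+o(1)$. The ratio tends to $1/4$ as $\delta\to0$ and then $p\to\infty$.

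We now construct data that both systems explain. Fix a vertex $y^*$. On the vertex sequences with $y_j=y^*$ for $|j|>M$, let $\mathbb P_M$ be the law with weights proportional to

$$\exp\Big\{\delta\sum_{(i,j):\ \min(|i|,|j|)\le M}w_{i-j}\,a(y_i)\,b(y_j)\Big\}.$$

Write $\mathbf a=(a(y_i))$ and $\mathbf b=(b(y_i))$. The exponent equals $\sum_{|j|\le M}h(T^j\mathbf a)\,b(y_j)$ plus a function of $\mathbf a$ alone. So given $\mathbf a$, the $y_j$ with $|j|\le M$ are independent with laws $K(T^j\mathbf a)$. In the same way, given $\mathbf b$ they are independent with laws $K'(T^j\mathbf b)$.

Let $\mathbb P$ be a weak limit point of $\mathbb P_M$. Both properties pass to $\mathbb P$, for all indices. Indeed, the first is expressed by the identities

$$E\Big[G(\mathbf a)\prod_{|j|\le m}I\{y_j=v_j\}\Big]=E\Big[G(\mathbf a)\prod_{|j|\le m}K(T^j\mathbf a)\{v_j\}\Big]$$

for continuous $G$, and both integrands are continuous. The second is symmetric.

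Under $\mathbb P$ and given $\mathbf a$, the data are the $F$-trajectory $x_j=\Psi(T^j\mathbf a)$ plus admissible independent noise. Given $\mathbf b$, they are the $F'$-trajectory $x_j'=\Psi'(T^j\mathbf b)$ plus admissible independent noise. By bounded convergence, a procedure consistent for both maps would make both

$$\frac1n\sum_j|\hat x_j-x_j|^2\qquad\text{and}\qquad\frac1n\sum_j|\hat x_j-x'_j|^2$$

tend to zero in $\mathbb P$-probability. But $x_j$ and $x'_j$ are near the midpoints of adjacent edges, so $|x_j-x'_j|\ge1$ for every $j$ when $\delta$ is small. This is a contradiction.

**Part (b).** Let $V_1,V_2,\dots$ be independent and uniform on $\{-2,0,2\}$. Define

$$u(-2)=-2,\quad u(0)=u(2)=1,\qquad u'(-2)=u'(0)=-1,\quad u'(2)=2 .$$

Given $u(V_j)$, the difference $V_j-u(V_j)$ has mean zero and is bounded by $1$. The same holds for $u'$.

Let $0<\delta<1$ and $\delta_j=\delta2^{-\iota(j)}$, and take the data to be $y_j=V_j+\delta_j$. Put

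$$x_j=u(V_j)+\delta_j\quad(j\ge1),\qquad x_j=10+\delta_j\quad(j\le0).$$

These points are distinct, and $\Lambda=\{x_j\}\cup\{-2,1,10\}$ is compact. Let $Fx_j=x_{j+1}$, and let $F$ fix the other three points.

This invertible map is expansive with threshold $\Delta=3-\delta$. Indeed, $x_0$ is the only point near $10$ whose image is not near $10$. So $x_j$ is separated from every other point at time $-j$ or $1-j$, while the fixed points are separated from each other at time $0$. If two points are at a distance in $[\alpha,\Delta]$, one of them is an $x_j$ with $\delta_j\ge\alpha$. There are finitely many such $j$, so the separation horizon is finite.

Construct $x'_j$ and $F'$ in the same way from $u'$. Conditionally on either trajectory, the data are that trajectory plus independent, mean-zero noise bounded by $1$. Since $|x_j-x'_j|\ge1$ for $j\ge1$, the argument of part (a) again gives a contradiction. The ratio $1/(3-\delta)$ tends to $1/3$.

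**Part (c).** It suffices to work on a coordinate axis. For $\xi\in\{-1,1\}^{\mathbb Z}$ and $0<\delta<1$, put

$$\Psi(\xi)=\xi_0+\delta\sum_{r\ne0}3^{-\iota(r)}\xi_r .$$

This is a continuous injection, and $F=\Psi T\Psi^{-1}$ is an expansive homeomorphism with threshold $2-2\delta$. Let the $\xi_r$ be independent fair signs, and let $X_j=\Psi(T^j\xi)$. Let $\eta$ be uniform on $[-L,L]$, with $L=1+\delta$.

Changing the sign of $\xi_0$ moves $X_0$ by $2$ and moves $X_{-r}$ by $2\delta3^{-\iota(r)}$ for $r\ne0$. Under each of the two sign sequences, the probability that every observation falls in the intersection of its two possible ranges is

$$\gamma=\Big(1-\frac1L\Big)\prod_{r\ne0}\Big(1-\frac{\delta3^{-\iota(r)}}L\Big)>0 .$$

Conditionally on this event, the two laws of the data are identical. The squared errors of any estimate of $X_0$ under the two sequences add up to at least $2$. Averaging over $\xi$ gives $R(X,\eta)\ge\gamma$, and by Corollary 1 no procedure is consistent. The ratio $(1+\delta)/(2-2\delta)$ tends to $1/2$. ∎
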